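\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Rn}{\mathbb R^n}
\newcommand{\hL}{h_L^{p(\cdot)}}
\newcommand{\HL}{H_L^{p(\cdot)}}
\newcommand{\hm}{h^{p(\cdot)}_{L,\mathrm{mol},q,M,\varepsilon}}
\newcommand{\up}{\underline p}
\newcommand{\np}[1]{\|#1\|_{p(\cdot)}}
\newcommand{\Np}[1]{\Big\|#1\Big\|_{p(\cdot)}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title[Optimal molecules for local variable Hardy spaces]{The optimal molecular characterization of local Hardy spaces with variable exponents associated to operators with Gaussian bounds}
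\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a non-negative self-adjoint operator whose heat kernel has a Gaussian upper bound, and let $p(\cdot)$ be globally log-H\"older continuous with $0<p^-\le p^+<\infty$. We characterize the local Hardy space $\hL(\Rn)$, defined by an area integral, in terms of $L^q$-molecules of order $M$ and decay $\varepsilon>0$ whenever $q>p^+$, $2M>n(1/p^--1)$ and $\varepsilon>n(1-1/p^+)$. None of these thresholds can be lowered for any $L$, and for the Laplacian the three conditions are necessary and sufficient. As an application we show that $\hL(\Rn)$ equals the global space $\HL(\Rn)$ if and only if $p_\infty>1$ or $0$ lies outside the spectrum of $L$.
\end{abstract}

\maketitle

\section{Introduction}

The real variable theory of the Hardy spaces $H^p(\Rn)$ goes back to Fefferman and Stein \cite{FS}. Goldberg \cite{Go} found a local version, in which cancellation is required only at small scales. Both theories have been adapted to operators other than the Laplacian: see \cite{DY} and \cite{HLMMY} for global spaces, and \cite{CMY}, \cite{CMM}, \cite{GLY} and \cite{Kem} for local ones.

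Hardy spaces with variable exponents are due to Nakai and Sawano \cite{NS} and to Cruz-Uribe and Wang \cite{CuW}. Yang and Zhuo (\cite{YaZh}, \cite{ZhYa}) studied their global analogues for operators. The local space $\hL(\Rn)$ was introduced by Almeida, Betancor, Dalmasso and Rodr\'iguez-Mesa \cite{ABDR}, who described it by molecules when $p^+<2$. Liu, Wang, Zhao and Zuo \cite{LWZZ} and Lin and Zhu \cite{LZ} have since carried this description over to ball quasi-Banach function spaces on doubling spaces.

The purpose of this paper is to determine, for every log-H\"older exponent, the range of parameters in which the molecular characterization holds, and to decide when the local and the global spaces agree. We first fix the definitions.

Throughout, $p:\Rn\to(0,\infty)$ satisfies $0<p^-=\inf p\le p^+=\sup p<\infty$ and belongs to $C^{\log}(\Rn)$, that is, for some $C,p_\infty>0$,
\[
|p(x)-p(y)|\le \frac{C}{\log(e+1/|x-y|)},\qquad |p(x)-p_\infty|\le\frac{C}{\log(e+|x|)},\qquad x,y\in\Rn .
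\]
We put $\up=\min\{1,p^-\}$ and $\np f=\inf\{\lambda>0:\int|f(x)/\lambda|^{p(x)}dx\le1\}$. The standing hypotheses on the operator are:
\begin{enumerate}[label=(A\arabic*)]
\item $L$ is non-negative and self-adjoint in $L^2(\Rn)$.
\item The kernel of $e^{-tL}$ is bounded in modulus by $Ct^{-n/2}e^{-c|x-y|^2/t}$, $t>0$.
\end{enumerate}

For a function $F$ on $\Rn\times(0,\infty)$ and an interval $J\subset(0,\infty)$ let
\[
\cT(F)(x)=\Big(\int_0^\infty\!\!\int_{B(x,t)}|F(y,t)|^2\frac{dy\,dt}{t^{n+1}}\Big)^{1/2},\qquad S_L^J(f)=\cT\big(\chi_J(t)\,t^2Le^{-t^2L}f\big).
\]
We write $S_L=S_L^{(0,\infty)}$, $S_L^{\rm loc}=S_L^{(0,1)}$ and $S_I(f)=\cT(t^2e^{-t^2}f)$. Following \cite{YaZh} and \cite{ABDR}, we set
\[
\|f\|_{\HL}=\np{S_L(f)},\qquad \|f\|_{\hL}=\np{S_L^{\rm loc}(f)}+\np{S_I(e^{-L}f)} .
\]
Each Hardy space in this paper is the completion of the set of $f\in L^2(\Rn)$ for which its quasi-norm is finite. An inclusion between two of them will always mean the inclusion of these subsets of $L^2(\Rn)$, together with the inequality between the quasi-norms.

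Let $1<q<\infty$, $M\in\mathbb N=\{1,2,\dots\}$ and $\varepsilon>0$. For a ball $B=B(x_B,r_B)$ put $S_0(B)=B$ and $S_i(B)=2^iB\setminus2^{i-1}B$, $i\in\mathbb N$, and consider the size condition
\begin{equation}\label{size}
\|g\|_{L^q(S_i(B))}\le 2^{-i\varepsilon}|2^iB|^{1/q}\np{\chi_{2^iB}}^{-1},\qquad i\ge0 .
\end{equation}
We call $m$ a \emph{global molecule} associated with $B$ if $m=L^Mb$, where $b\in D(L^M)$ and $r_B^{-2(M-k)}L^kb$ satisfies \eqref{size} for $k=0,\dots,M$. A function $m\in L^2(\Rn)$ is a \emph{local molecule} associated with $B$
\begin{enumerate}[label=(\alph*)]
\item of type (I), if $r_B\ge1$ and $m$ satisfies \eqref{size};
\item of type (II), if $r_B<1$ and $m$ is a global molecule associated with $B$.
\end{enumerate}
Every global molecule is thus a local one. We speak of \emph{atoms} when the functions required to satisfy \eqref{size} are supported in $B$. For numbers $\lambda_j\ge0$, balls $B_j$ and $s>0$ let
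\[
\cA_s(\{\lambda_j,B_j\})=\Np{\Big(\sum_j\Big(\frac{\lambda_j\chi_{B_j}}{\np{\chi_{B_j}}}\Big)^s\Big)^{1/s}} .
\]
The quasi-norm of the molecular space $\hm(\Rn)$ is the infimum of $\cA_{\up}(\{\lambda_j,B_j\})$ over all representations $f=\sum_j\lambda_jm_j$ in $L^2(\Rn)$, with $m_j$ a local molecule associated with $B_j$. For $q=2$ this is the space of \cite{ABDR}. Our main result is the following.

\begin{thm}\label{main}
Let $p\in C^{\log}(\Rn)$, $1<q<\infty$, $M\in\mathbb N$ and $\varepsilon>0$.
\begin{enumerate}[label=(\roman*)]
\item Assume that
\begin{equation}\label{range}
q>p^+,\qquad 2M>n\Big(\frac1{p^-}-1\Big),\qquad \varepsilon>n\Big(1-\frac1{p^+}\Big).
\end{equation}
If $f=\sum_j\lambda_jm_j$ in $L^2(\Rn)$, where $m_j$ is a local molecule associated with $B_j$, then $\|f\|_{\hL}\le C\cA_1(\{\lambda_j,B_j\})$.
\item Let $s>0$. Every $f\in L^2(\Rn)$ with $\|f\|_{\hL}<\infty$ can be written as $f=\sum_j\lambda_ja_j$ in $L^2(\Rn)$, where $a_j$ is a local atom associated with $B_j$ and $\cA_s(\{\lambda_j,B_j\})\le C\|f\|_{\hL}$.
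\end{enumerate}
Since $\cA_1\le\cA_{\up}$, it follows that $\hL(\Rn)=\hm(\Rn)$ under \eqref{range}. Both (i) and (ii) also hold for $\HL(\Rn)$, with global molecules and atoms.
\end{thm}

In particular, every $\varepsilon>0$ is allowed when $p^+\le1$, however much $p$ oscillates. The range \eqref{range} is optimal.

\begin{thm}\label{sharp}
Let $p\in C^{\log}(\Rn)$, $1<q<\infty$, $M\in\mathbb N$ and $\varepsilon>0$, and suppose that $\hm(\Rn)\subset\hL(\Rn)$.
\begin{enumerate}[label=(\roman*)]
\item Whatever the operator $L$, we have $q\ge p^+$, $2M\ge n(1/p^--1)$ and $\varepsilon\ge n(1-1/p^+)$.
\item If $L=-\Delta$, the three inequalities are strict.
\end{enumerate}
Hence, for $L=-\Delta$, the molecular characterization holds if and only if \eqref{range} does.
\end{thm}

Let us compare these theorems with earlier work. The results of \cite{LWZZ} and \cite{LZ} cover underlying spaces and function spaces that we do not consider. For $L^{p(\cdot)}(\Rn)$, their molecular characterizations of $\hL(\Rn)$ need $p^+<2$, like that of \cite{ABDR}. In \cite[Section 3]{LWZZ} the remaining conditions become
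\[
q=2,\qquad 2M>n\Big(\frac2{\up}-\frac12-\frac1{p^+}\Big),\qquad \varepsilon>n\Big(\frac1{\up}-\frac1{p^+}\Big).
\]
In \cite[Section 2]{LZ} they become $q>p^+$ and $2M>n(1/\up-1/q)$, with a decay condition that is normalized differently. Our proof covers that normalization too (Remark \ref{LZrem}). Lin and Zhu also characterize by atoms, for all $p^+<\infty$ and $2M>n/\up$, the local space defined by maximal functions. For global atoms and $p^+\le1$, a condition on $M$ of the type in \eqref{range} appears in \cite[Theorem 1.8]{ZhYa}.

The arXiv version of \cite[Theorem 1.1(i)]{ABDR} has the conditions just displayed, with $p^-$ in place of $\up$. When $p^->1$ this admits values $\varepsilon<n(1-1/p^+)$, and Theorem \ref{sharp}(i) shows that the statement fails for them.

Kemppainen \cite{Kem} proved that $h^1_L=H^1_L$ when $\inf\sigma(L)>0$, where $\sigma(L)$ is the spectrum of $L$. In \cite{ABDR} the equality $\hL(\Rn)=\HL(\Rn)$ is obtained for $p^+<2$ if $\inf\sigma(L)>0$ or $p^->1$; see also \cite{LWZZ} and \cite{LZ}. It turns out that only the value of the exponent at infinity matters.

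\begin{thm}\label{locglob}
Let $p\in C^{\log}(\Rn)$. Then $\HL(\Rn)\subset\hL(\Rn)$, and the two spaces are equal if and only if $p_\infty>1$ or $\inf\sigma(L)>0$.
\end{thm}

For constant $p\le1$ this gives the converse of the spectral gap theorem. We can also remove the restriction $p^+<2$ from \cite[Theorem 1.4]{ABDR}.

\begin{cor}\label{shift}
If $p\in C^{\log}(\Rn)$ and $\omega>0$, then $\hL(\Rn)=H^{p(\cdot)}_{L+\omega I}(\Rn)$.
\end{cor}

Section 2 contains the estimates in $L^{p(\cdot)}(\Rn)$. The main new one, Proposition \ref{dil}, measures the effect of dilating a family of balls. Section 3 deals with kernels and square functions. Theorems \ref{main} and \ref{sharp} are proved in Sections 4 and 5, and Theorem \ref{locglob} and Corollary \ref{shift} in Section 6.

The letters $C$ and $c$ stand for positive constants, not necessarily the same at each occurrence, and $\cM$ is the uncentered Hardy--Littlewood maximal operator.

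\section{Sums of functions supported in balls}

We use the following known facts, which hold for every exponent in $C^{\log}(\Rn)$. The functional $\np{\cdot}^{\up}$ is subadditive. By \cite[Corollary 4.5.9]{DHHR} (see also \cite{NS}),
\begin{equation}\label{ball}
\np{\chi_{B(x,r)}}\sim r^{n/p(x)}\ \ (r\le8),\qquad \np{\chi_{B(x,r)}}\sim r^{n/p_\infty}\ \ (r\ge1/2).
\end{equation}
If $p^->1$ and $1<v<\infty$, then $\cM$ is bounded on $L^{p(\cdot)}(\ell^v)$ \cite{CFMP}. Applied with $p(\cdot)/s$ and $v=1/s$, this gives, for $0<s<\up$, $\mu_j\ge0$ and measurable sets $E_j$,
\begin{equation}\label{FS}
\Np{\sum_j\mu_j(\cM\chi_{E_j})^{1/s}}\le C\Np{\sum_j\mu_j\chi_{E_j}} .
\end{equation}
Since $\cM\chi_B\ge\tau^{-n}$ on $\tau B$, we get
\begin{equation}\label{crude}
\Np{\sum_j\mu_j\chi_{\tau B_j}}\le C\tau^{n/s}\Np{\sum_j\mu_j\chi_{B_j}},\qquad\tau\ge1,\quad 0<s<\up .
\end{equation}
In particular, in such sums balls and cubes may be enlarged by a fixed factor.

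Let $\cD$ be the family of half-open dyadic cubes and $\cD_0$ the subfamily of those with side $1$. We write
\[
[g]_v=\Big(\sum_{Q\in\cD_0}\|g\|_{L^v(Q)}^{p_\infty}\Big)^{1/p_\infty},\qquad \Gamma_N(x)=(1+|x|)^{-N}.
\]
The first lemma is a standard consequence of the behavior of $p$ at infinity (compare \cite{Ha}).

\begin{lem}\label{inf}
\begin{enumerate}[label=(\roman*)]
\item $\np F+\|F\|_\infty\sim\|F\|_{p_\infty}+\|F\|_\infty$ for all measurable $F$.
\item If $F$ is constant on each cube of $\cD_0$, then $\np F\sim\|F\|_{p_\infty}$.
\item If $N\up>n$, then $[\Gamma_N*|g|]_\infty\le C[g]_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $|F|\le1$ and $Np^->n$. Where $|F(x)|\ge(e+|x|)^{-N}$ we have $|F(x)|^{p(x)}\sim|F(x)|^{p_\infty}$. Elsewhere both powers are at most $(e+|x|)^{-Np^-}$, which is integrable. Thus (i) follows by homogeneity. In (ii) both quasi-norms dominate $\|F\|_\infty$, so (i) applies. Part (iii) follows from $\ell^{\up}*\ell^{p_\infty}\subset\ell^{p_\infty}$ on $\mathbb Z^n$.
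\end{proof}

We next recall a stopping time of the kind used by Chang and Fefferman \cite{CF}. Let $u\in L^2(\Rn)$, $u\ge0$. For $k\in\mathbb Z$ put $\Omega_k=\{u>2^k\}$ and
\[
\cD^k=\{Q\in\cD:\ |Q\cap\Omega_k|>|Q|/2\ge|Q\cap\Omega_{k+1}|\}.
\]
Let $\cR^k$ be the set of maximal cubes of $\cD^k$. Each $Q\in\cD$ with $|Q\cap\{u>0\}|>|Q|/2$ belongs to exactly one $\cD^k$. It then lies in exactly one $R\in\cR^k$, because $|\Omega_k|<\infty$.

\begin{lem}\label{stop}
For every $s>0$, $\big\|\big(\sum_k\sum_{R\in\cR^k}2^{ks}\chi_R\big)^{1/s}\big\|_{p(\cdot)}\le C\np u$.
\end{lem}

\begin{proof}
The cubes of $\cR^k$ are disjoint, and $\cM\chi_{\Omega_k}\ge c$ on them. Apply \eqref{FS} with the exponent $p(\cdot)/s$ and use $\sum_k2^{ks}\chi_{\Omega_k}\le Cu^s$.
\end{proof}

Inequalities of the following type go back to Grafakos and Kalton \cite{GK}; for variable exponents see \cite{Sa} and \cite{CMN}. We include a proof.

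\begin{lem}\label{sum}
Let $\max\{1,p^+\}<q<\infty$. If $g_j$ is supported in the ball $B_j$ and $\|g_j\|_q\le\mu_j|B_j|^{1/q}$, then $\np{\sum_j|g_j|}\le C\np{\sum_j\mu_j\chi_{B_j}}$.
\end{lem}

\begin{proof}
We may assume that the sum is finite and that $\mu_j>0$. Cover each $B_j$ by boundedly many dyadic cubes of comparable size. By \eqref{crude}, we may then assume that the $B_j$ are dyadic cubes $Q_j$.

Apply the stopping time to $u=\sum_j\mu_j\chi_{Q_j}$. For $R\in\cR^k$, let $G_{k,R}$ be the sum of those $|g_j|$ for which $Q_j\in\cD^k$ and $Q_j\subset R$. These cubes satisfy $|Q_j|\le2|Q_j\setminus\Omega_{k+1}|$. Fix $\max\{1,p^+\}<q_1<q$. For $h\ge0$, H\"older's inequality gives
\[
\int G_{k,R}\,h\le C\int_{R\setminus\Omega_{k+1}}u\,(\cM h^{q'})^{1/q'}\le C2^k|R|^{1/q_1}\|h\|_{q_1'} .
\]
Hence $\|G_{k,R}\|_{q_1}\le C2^k|R|^{1/q_1}$. Now take $0<s<\up$ and $v=(q_1/s)'$. For $h\ge0$,
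\[
\int\Big(\sum_j|g_j|\Big)^sh\le\sum_{k,R}\int G_{k,R}^s\,h\le C\int\Big(\sum_{k,R}2^{ks}\chi_R\Big)(\cM h^v)^{1/v}.
\]
Since $v<(p^+/s)'$, the map $h\mapsto(\cM h^v)^{1/v}$ is bounded on $L^{(p(\cdot)/s)'}(\Rn)$. Duality and Lemma \ref{stop} finish the proof.
\end{proof}

The exponent in \eqref{crude} depends on the smallest value of $p$, wherever the balls are. To obtain \eqref{range} we need a version in which each ball pays only its own cost. Let $p_*(x)=\min\{1,p(x)\}$ and define
\[
\theta(B,\tau)=\frac{\|\chi_B\|_{p_*(\cdot)}}{\|\chi_{\tau B}\|_{p_*(\cdot)}},\qquad \tau\ge1 .
\]
Clearly $\theta(B,\tau\tau')=\theta(B,\tau)\theta(\tau B,\tau')$. Write $\tau=\tau_1\tau_2$ with $\tau_1=\min\{\tau,\max\{1,1/r_B\}\}$. By \eqref{ball},
\begin{equation}\label{theta}
\theta(B,\tau)\sim\tau_1^{-n/p_*(x_B)}\tau_2^{-n/\min\{1,p_\infty\}},\qquad \frac{\np{\chi_B}}{\np{\chi_{\tau B}}}\sim\tau_1^{-n/p(x_B)}\tau_2^{-n/p_\infty}.
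\end{equation}
Therefore, with $\varepsilon_0=\max\{0,n(1-1/p^+)\}$,
\begin{equation}\label{compare}
\frac{\np{\chi_B}}{\np{\chi_{\tau B}}}\le C\tau^{\varepsilon_0}\theta(B,\tau)\qquad\text{and}\qquad \tau^{-n/\up}\le C\theta(B,\tau).
\end{equation}

\begin{prop}\label{dil}
For every $\delta>0$ there is $C>0$ such that, for all $\tau\ge1$, $\mu_j\ge0$ and balls $B_j=B(x_j,r_j)$,
\[
\Np{\sum_j\mu_j\theta(B_j,\tau)\chi_{\tau B_j}}\le C\tau^\delta\Np{\sum_j\mu_j\chi_{B_j}} .
\]
\end{prop}

\begin{proof}
It is enough to treat separately three kinds of families.

\emph{Case 1: $\tau r_j\le1$ for all $j$.} Let $0<\eta<\up/4$. Choose $\rho\in(0,1)$ so that $|p(x)-p(y)|\le\eta$ when $|x-y|\le\rho$. Suppose first that $\tau r_j\le\rho$ for all $j$. After splitting the family into finitely many parts, we may assume that $a\le p(x_j)\le a+\eta$ for all $j$, where $a\in\{p^-,p^-+\eta,\dots\}$.

On every $\tau B_j$ the exponent $p$ agrees with $\tilde p=\max\{p,a-\eta\}\in C^{\log}(\Rn)$. So we can apply \eqref{crude} to $\tilde p$, with $s=\min\{1,a\}-2\eta$. By \eqref{theta}, $\theta(B_j,\tau)\le C\tau^{-n/\min\{1,a+\eta\}}$. The resulting power of $\tau$ is
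\[
\frac n{\min\{1,a\}-2\eta}-\frac n{\min\{1,a+\eta\}}\le\frac{6n\eta}{\up^2},
\]
which is at most $\delta$ if $\eta$ is small.

If we only know that $\tau r_j\le1$, we use this estimate with $\rho\tau$ in place of $\tau$, and then \eqref{crude} for the remaining factor $1/\rho$. When $\rho\tau<1$, \eqref{crude} alone suffices.

\emph{Case 2: $r_j\ge1/2$ for all $j$.} Let $F=\sum_j\mu_j\chi_{B_j}$ and $F^\sharp=\sum_{Q\in\cD_0}(\sup_QF)\chi_Q$. Then
\[
F\le F^\sharp\le\sum_j\mu_j\chi_{(1+2\sqrt n)B_j}.
\]
By Lemma \ref{inf}(ii) and \eqref{crude}, used for $p(\cdot)$ and for $p_\infty$, we get $\np F\sim\|F\|_{p_\infty}$. The same holds for the sum over the dilated balls. Here $\theta(B_j,\tau)\sim\tau^{-n/\min\{1,p_\infty\}}$, so it remains to apply \eqref{crude} to the constant exponent $p_\infty$, with $s$ close to $\min\{1,p_\infty\}$.

\emph{Case 3: $1/\tau<r_j<1/2$ for all $j$.} Let $J_k=\{j:2^{-k-1}\le r_j<2^{-k}\}$, which is empty unless $1\le k\le\log_2\tau$. Apply Case 2 to the balls $2^kB_j$ with the factor $2^{-k}\tau$, and then Case 1 to the balls $B_j$ with the factor $2^k$, both times with $\delta/2$. By the multiplicativity of $\theta$,
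\begin{align*}
\Np{\sum_{j\in J_k}\mu_j\theta(B_j,\tau)\chi_{\tau B_j}}&\le C(2^{-k}\tau)^{\delta/2}\Np{\sum_{j\in J_k}\mu_j\theta(B_j,2^k)\chi_{2^kB_j}}\\
&\le C\tau^{\delta/2}\Np{\sum_j\mu_j\chi_{B_j}} .
\end{align*}
Summation in $k$ costs a factor $(\log_2\tau)^{1/\up}\le C\tau^{\delta/2}$.
\end{proof}

\section{Kernels and square functions associated with $L$}

By (A2), $\|e^{-tL}\|_{1\to2}=\|e^{-tL}\|_{2\to\infty}\le Ct^{-n/4}$. In particular, $L$ is injective. We shall use three known consequences of (A1) and (A2).
\begin{itemize}
\item The kernel of $(tL)^ke^{-tL}$ satisfies a bound as in (A2), for every $k\in\mathbb N$ \cite[Theorem 6.17]{Ou}.
\item There is $\kappa>0$ such that the kernel of $\cos(t\sqrt L)$ is supported in the set $\{|x-y|\le\kappa|t|\}$ \cite{CS}.
\item If $|\xi^kF^{(k)}(\xi)|\le1$ for $\xi>0$ and $0\le k\le n+1$, then $\|F(\sqrt L)\|_{q\to q}\le C_q$ for $1<q<\infty$ \cite[Theorem 3.1]{DOS}.
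\end{itemize}
The next two lemmas are standard (see \cite{HLMMY} and \cite{GY}). We give the short arguments.

\begin{lem}\label{ker}
Let $\psi\in\mathcal S(\mathbb R)$ be even and $N>0$. The kernel $K_t$ of $\psi(t\sqrt L)$ satisfies
\begin{equation}\label{Kt}
|K_t(x,y)|\le Ct^{-n}(1+|x-y|/t)^{-N},\qquad t>0 .
\end{equation}
If $\widehat\psi$ is supported in $[-\rho,\rho]$, then $K_t(x,y)=0$ for $|x-y|>\kappa\rho t$.
\end{lem}

\begin{proof}
The last assertion follows from $\psi(t\sqrt L)=\frac1{2\pi}\int\widehat\psi(v)\cos(vt\sqrt L)\,dv$. Writing the resolvent in terms of the semigroup gives $\|(I+t^2L)^{-n}\|_{1\to2}\le Ct^{-n/2}$. Therefore
\[
\|K_t\|_\infty\le Ct^{-n}\sup_\xi(1+\xi^2)^{2n}|\psi(\xi)|.
\]
Let $\rho\ge1$. On the set $|x-y|>\kappa\rho t$ the kernel does not change if $\widehat\psi$ is multiplied by $1-\eta(\cdot/\rho)$, where $\eta\in C_c^\infty(-1,1)$ is even and equals $1$ near $0$. For the modified function the supremum above is $O(\rho^{-N})$.
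\end{proof}

\begin{lem}\label{area}
Let $\psi=\phi_1\phi_2$, where $\phi_1,\phi_2\in\mathcal S(\mathbb R)$ are even and $\phi_2(0)=0$. Then $\|\cT(\psi(t\sqrt L)g)\|_q\le C\|g\|_q$ for $1<q<\infty$ and $g\in L^2\cap L^q$.
\end{lem}

\begin{proof}
Put $\phi_3(\xi)=\xi\phi_2'(\xi)$ and
\[
h_k=|\phi_2(2^k\sqrt L)g|+\int_1^2|\phi_3(2^kv\sqrt L)g|\frac{dv}v,\qquad k\in\mathbb Z .
\]
Apply the multiplier theorem to $\sum_k\pm\phi_l(2^kv\xi)$, $l=2,3$. The inequalities of Khintchine and Minkowski then give $\|(\sum_kh_k^2)^{1/2}\|_q\le C\|g\|_q$. For $2^k\le t<2^{k+1}$ we have $|\phi_2(t\sqrt L)g|\le h_k$. By Lemma \ref{ker}, it follows that $|\psi(t\sqrt L)g(y)|\le C\cM h_k(x)$ when $|x-y|<t$. Now use the boundedness of $\cM$ on $L^q(\ell^2)$.
\end{proof}

We fix an even real function $\Phi\in\mathcal S(\mathbb R)$ with $\Phi(0)=1$ and $\widehat\Phi$ supported in $[-1/(2\kappa),1/(2\kappa)]$, and we put
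\[
\Psi_k(\xi)=\xi^{2k}\Phi(\xi)^2,\qquad k\ge0 .
\]
The kernel of $\Psi_k(t\sqrt L)$ is bounded by $Ct^{-n}$ and vanishes for $|x-y|>t$. Lemma \ref{area} applies to $\Psi_k$ for $k\ge1$, and to $\xi^2e^{-\xi^2}$.

Let $q$ and $M$ be given. A non-negative sublinear operator $U$ will be called \emph{admissible at scale $r$} if it is bounded on $L^2$ and on $L^q$ and
\begin{equation}\label{adm}
Ug(x)\le Cr^{2M}\int_{\Rn}\frac{|g(z)|}{|x-z|^{n+2M}}\,dz,\qquad x\in\Rn .
\end{equation}
Note that a non-negative sublinear operator that is bounded on $L^2$ satisfies $U(\sum_jg_j)\le\sum_jUg_j$ a.e. whenever the first series converges in $L^2$.

\begin{lem}\label{ex}
Let $K_t$, $t>0$, be integral operators whose kernels satisfy \eqref{Kt} with $N=n+2M+1$. Then $S_L^{(0,r)}$ and the operators
\[
V_rg=\cT\big(\chi_{(r,\infty)}(t)(r/t)^{2M}K_tg\big),\qquad E_rg=\min\{1,r\}^{2M}\,\Gamma_{n+2M}*|g|
\]
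are admissible at scale $r$, with constants independent of $r>0$. Moreover, for $k\ge0$,
\begin{equation}\label{SI}
S_I(L^ke^{-L}g)\le C\,\Gamma_{n+2M}*|g| .
\end{equation}
\end{lem}

\begin{proof}
The claim on $E_r$ is clear. The $L^2$ and $L^q$ bounds for the other two operators follow from Lemma \ref{area} and from $V_rg\le C\cM g$. Let $d=|x-z|$. If $|x-y|<t$, then $1+d/t\le2(1+|y-z|/t)$. By Minkowski's inequality, \eqref{adm} reduces to
\[
\int_0^r\frac{t^{-2n}}{(1+d/t)^{2n+4M}}\frac{dt}t+\int_0^\infty\Big(\frac rt\Big)^{4M}\frac{t^{-2n}}{(1+d/t)^{2N}}\frac{dt}t\le C\frac{r^{4M}}{d^{2n+4M}},
\]
which is elementary. For \eqref{SI}, use Minkowski's inequality again. When $|x-y|<t$, the kernel of $L^ke^{-L}$ at $(y,z)$ is at most $C(1+t)^{n+2M}\Gamma_{n+2M}(x-z)$, and the power of $1+t$ is absorbed by the factor $t^2e^{-t^2}$ in $S_I$.
\end{proof}

\section{Proof of Theorem \ref{main}}

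\subsection{Proof of Theorem \ref{main} (i)}

Let $\delta>0$. We say that $g\in L^2(\Rn)$ is a \emph{$\delta$-block} associated with $B$ if
\[
\|g\|_{L^q(S_i(B))}\le2^{-i\delta}\theta(B,2^i)|2^iB|^{1/q},\qquad i\ge0 .
\]

\begin{prop}\label{syn}
Let $\max\{1,p^+\}<q<\infty$, $2M>n(1/p^--1)$ and $\delta>0$. For each $j$, let $g_j$ be a $\delta$-block associated with $B_j=B(x_j,r_j)$, and let $U_j$ be admissible at scale $r_j$, with constants independent of $j$. Then, for $\mu_j\ge0$,
\[
\Np{\sum_j\mu_jU_jg_j}\le C\Np{\sum_j\mu_j\chi_{B_j}} .
\]
\end{prop}

\begin{proof}
Put $g_{j,i}=\mu_jg_j\chi_{S_i(B_j)}$ and $\mu_{j,i}=2^{-i\delta}\mu_j\theta(B_j,2^i)$. We have
\[
\|\chi_{2^{i+1}B_j}U_jg_{j,i}\|_q\le C\mu_{j,i}|2^{i+1}B_j|^{1/q}.
\]
Also $\|g_{j,i}\|_1\le\mu_{j,i}|2^iB_j|$. So, for $x\notin2^{i+1}B_j$, \eqref{adm} gives
\[
U_jg_{j,i}(x)\le C\mu_{j,i}\frac{r_j^{2M}|2^iB_j|}{|x-x_j|^{n+2M}}\le C\mu_{j,i}\big(\cM\chi_{2^iB_j}(x)\big)^{(n+2M)/n}.
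\]
The hypothesis on $M$, together with $M\ge1$, says that $s=n/(n+2M)<\up$. We apply Lemma \ref{sum} and \eqref{crude} to the first pieces and \eqref{FS} to the second ones. Proposition \ref{dil} then yields
\[
\Np{\sum_jU_jg_{j,i}}\le C\Np{\sum_j\mu_{j,i}\chi_{2^iB_j}}\le C2^{-i\delta/2}\Np{\sum_j\mu_j\chi_{B_j}} .
\]
Since $\mu_jU_jg_j\le\sum_iU_jg_{j,i}$, it remains to add the $\up$-th powers of these inequalities.
\end{proof}

Assume \eqref{range}, so that $\delta=\varepsilon-\varepsilon_0>0$. By \eqref{compare}, if $g\in L^2(\Rn)$ satisfies \eqref{size}, then $c\np{\chi_B}\,g$ is a $\delta$-block associated with $B$.

Let $m$ be a molecule associated with a ball of radius $r$. If $m$ is of type (I), then $r\ge1$ and, by \eqref{SI},
\begin{equation}\label{typeI}
S_L^{\rm loc}(m)+S_I(e^{-L}m)\le S_L^{(0,r)}(m)+CE_rm .
\end{equation}
Suppose next that $m=L^Mb$ is a global molecule, and put $\tilde b=r^{-2M}b$, which satisfies \eqref{size}. With $K_t=(t^2L)^{M+1}e^{-t^2L}$ we have $t^2Le^{-t^2L}m=(r/t)^{2M}K_t\tilde b$. Hence
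\begin{equation}\label{typeII}
S_L(m)\le S_L^{(0,r)}(m)+V_r\tilde b,\qquad\text{and}\qquad S_I(e^{-L}m)\le CE_r\tilde b\quad\text{if }r<1 .
\end{equation}

Now let $f=\sum_j\lambda_jm_j$ in $L^2(\Rn)$. Each of the operators $S_L$, $S_L^{\rm loc}$ and $S_I\circ e^{-L}$ is bounded on $L^2(\Rn)$, so it can be estimated term by term. Insert \eqref{typeI} and \eqref{typeII}, and apply Lemma \ref{ex} and Proposition \ref{syn} with $\mu_j=\lambda_j/\np{\chi_{B_j}}$. This proves (i) in both the local and the global case. \qed

\begin{rem}\label{LZrem}
We have only used that $c\np{\chi_B}m$ and $c\np{\chi_B}\tilde b$ are $\delta$-blocks for some $\delta>0$. In \cite{LZ} the right-hand side of \eqref{size} is replaced by $2^{-i\epsilon}|2^iB|^{1/q}\np{\chi_B}^{-1}$, with $\epsilon>n/\up$. By the second inequality in \eqref{compare}, this gives $(\epsilon-n/\up)$-blocks. So Theorem \ref{main}(i) also holds for those molecules, whenever $q>p^+$ and $2M>n(1/p^--1)$.
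\end{rem}

\subsection{Proof of Theorem \ref{main} (ii)}

As in \cite{HLMMY}, the atoms will be produced by the finite propagation speed. By the spectral theorem and duality, for $l\ge1$ the weakly defined operator
\[
\pi_l(F)=\int_0^\infty\Psi_l(t\sqrt L)F(\cdot,t)\frac{dt}t
\]
is bounded from $L^2(dy\,dt/t)$ into $L^2(\Rn)$. Let $J=(0,1)$ in the local case and $J=(0,\infty)$ in the global case. Put
\[
F=\chi_J(t)\,t^2Le^{-t^2L}f,\qquad u=\cT(F)=S_L^J(f)\in L^2(\Rn).
\]
Define $c_0$ by $c_0\int_0^\infty v^{2M+3}\Phi(v)^2e^{-v^2}dv=1$, and write
\begin{equation}\label{split}
f=f_1+f_2,\qquad f_1=c_0\pi_{M+1}(F).
\end{equation}
In the global case $f_2=0$, because $L$ is injective. In the local case $f_2=\zeta(\sqrt L)f$, where
\[
\zeta(\xi)=c_0\int_\xi^\infty v^{2M+3}\Phi(v)^2e^{-v^2}dv .
\]

We first decompose $f_1$ into global atoms. Let $\ell_Q$ denote the side of $Q$. The boxes $W_Q=Q\times(\sqrt n\,\ell_Q,2\sqrt n\,\ell_Q]$, $Q\in\cD$, form a partition of $\Rn\times(0,\infty)$. If $x\in Q$ and $(y,t)\in W_Q$, then $|x-y|<t$. In particular, $F=0$ a.e. in $W_Q$ if $u$ vanishes at some point of $Q$.

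Apply the stopping time of Section 2 to $u$. For $R\in\cR^k$, let $F_{k,R}$ be the restriction of $F$ to the union of the $W_Q$ with $Q\in\cD^k$ and $Q\subset R$. These functions have disjoint supports, and $F=\sum_{k,R}F_{k,R}$ in $L^2(dy\,dt/t)$.

For $Q\in\cD^k$ and $(y,t)\in W_Q$ we have $t^n\le C|Q\setminus\Omega_{k+1}|$ and $Q\subset B(y,t)$. So, for any function $G$, Fubini's theorem and the Cauchy--Schwarz inequality give
\begin{equation}\label{pair}
\iint|F_{k,R}\,G|\frac{dy\,dt}t\le C\int_{R\setminus\Omega_{k+1}}u\,\cT(G)\,dx\le C2^k|R|^{1/q}\|\cT(G)\|_{q'} .
\end{equation}

Let $B_R$ be the ball concentric with $R$ of radius $r=3\sqrt n\,\ell_R$, and let $b_{k,R}=\pi_1(t^{2M}F_{k,R})$. Testing against elements of $D(L^l)$ and using that $L^l$ is self-adjoint, we see that $b_{k,R}\in D(L^M)$ and
\[
L^lb_{k,R}=\pi_{l+1}(t^{2(M-l)}F_{k,R}),\qquad l=0,\dots,M .
\]
These functions are supported in $B_R$, since $F_{k,R}$ lives in $R\times(0,2\sqrt n\,\ell_R]$. Take $G=\Psi_{l+1}(t\sqrt L)g$ in \eqref{pair}, with $g\in L^2\cap L^{q'}$. By Lemma \ref{area} and duality,
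\[
\|L^lb_{k,R}\|_q\le C2^kr^{2(M-l)}|B_R|^{1/q}.
\]
Thus $c_0L^Mb_{k,R}=\lambda_{k,R}\,a_{k,R}$, where $a_{k,R}$ is a global atom associated with $B_R$ and $\lambda_{k,R}=C2^k\np{\chi_{B_R}}$. The boundedness of $\pi_{M+1}$ gives $f_1=\sum_{k,R}\lambda_{k,R}a_{k,R}$, unconditionally in $L^2(\Rn)$. By Lemma \ref{stop} and \eqref{crude}, the latter for the exponent $p(\cdot)/s$,
\begin{equation}\label{f1}
\cA_s(\{\lambda_{k,R},B_R\})\le C\np{S_L^J(f)} .
\end{equation}
This completes the global case.

In the local case it remains to deal with $f_2$. The function $\beta(\xi)=e^{\xi^2}\zeta(\xi)$ is smooth and even. It decreases rapidly, since $|\beta(\xi)|\le c_0\int_{|\xi|}^\infty v^{2M+3}\Phi(v)^2dv$. The equation $\beta'=2\xi\beta-c_0\xi^{2M+3}\Phi^2$ then shows that $\beta\in\mathcal S(\mathbb R)$. As $f_2=\beta(\sqrt L)e^{-L}f$, Lemma \ref{ker} gives $|f_2|\le C_N\Gamma_N*|e^{-L}f|$ for all $N$.

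By restricting the integral in $S_I$ to $\sqrt n<t<2\sqrt n$, we get $S_I(g)\ge c\|g\|_{L^2(Q)}$ on each $Q\in\cD_0$. Parts (ii) and (iii) of Lemma \ref{inf} now yield
\begin{equation}\label{f2}
[f_2]_\infty\le C[e^{-L}f]_2\le C\np{S_I(e^{-L}f)} .
\end{equation}
For $Q\in\cD_0$, let $B_Q$ be the concentric ball of radius $\sqrt n$. Then $f_2\chi_Q$ is $\lambda_Q=\|f_2\|_{L^\infty(Q)}\np{\chi_{B_Q}}$ times an atom of type (I) associated with $B_Q$, and $f_2=\sum_Qf_2\chi_Q$ in $L^2(\Rn)$. By \eqref{crude} and Lemma \ref{inf}(ii), $\cA_s(\{\lambda_Q,B_Q\})\le C[f_2]_\infty$. Together with \eqref{f1} and \eqref{f2}, this proves (ii). \qed

\medskip
Applying (ii) with $s=1$ and some $q>p^+$, and then Lemma \ref{sum}, we obtain
\begin{equation}\label{emb}
\np f\le C\|f\|_{\hL},\qquad f\in L^2(\Rn).
\end{equation}

\section{Proof of Theorem \ref{sharp}}

By the hypothesis and \eqref{emb}, every finite sum $f=\sum_j\lambda_jm_j$ of local molecules satisfies
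\begin{equation}\label{H}
\np f+\|f\|_{\hL}\le C\cA_{\up}(\{\lambda_j,B_j\}).
\end{equation}
The condition on $\varepsilon$ comes from the overlap of the tails of many molecules, which we exploit in the next lemma. We write $T_r=\Psi_M(r\sqrt L)$.

\begin{lem}\label{test}
Assume \eqref{H}. Let $B_0=B(x_0,\rho)$, $0<4r\le\rho\le1$, and
\[
\gamma=\varepsilon+\frac n{\inf_{B_0}p},\qquad W=\int_1^{\rho/r}v^{n-\gamma-1}dv .
\]
If $|G|\le\chi_{B_0}$, then $\np{T_rG}\le CW^{-1}\np{\chi_{B_0}}$, with $C$ independent of $B_0$, $r$ and $G$.
\end{lem}

\begin{proof}
Let $\{z_j\}$ be a maximal $r$-separated subset of $B_0$. Put $B_j=B(z_j,r)$ and $w_j(x)=(1+|x-z_j|/r)^{-\gamma}$. For each $x\in B_0$, the ball $B_0$ contains a cone with vertex $x$, fixed aperture and length $\rho$. Since the $B_j$ cover $B_0$,
\[
\sum_jw_j(x)\ge cr^{-n}\int_{B_0}(1+|x-z|/r)^{-\gamma}dz\ge cW,\qquad x\in B_0 .
\]
Define $G_j=Gw_j/\sum_kw_k$ and $b_j=r^{2M}\Psi_0(r\sqrt L)G_j$. Then $T_rG=\sum_jL^Mb_j$ and
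\[
r^{-2(M-l)}|L^lb_j|=|\Psi_l(r\sqrt L)G_j|\le CW^{-1}w_j\chi_{2B_0},\qquad l=0,\dots,M .
\]
If $S_i(B_j)$ meets $2B_0$, then $2^ir\le6$. So, by \eqref{ball}, on $S_i(B_j)$ we have
\[
w_j\le C2^{-i\varepsilon}2^{-in/p(z_j)}\le C2^{-i\varepsilon}\np{\chi_{B_j}}\np{\chi_{2^iB_j}}^{-1}.
\]
Thus $L^Mb_j$ is $CW^{-1}\np{\chi_{B_j}}$ times a molecule of type (II) associated with $B_j$. The balls $B_j$ have bounded overlap and lie in $2B_0$, so \eqref{H} gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{sharp} (i)}

Suppose that $q<p^+$, and take $x_0$ with $p(x_0)>q$. For $r<1$, the function $r^{-n/q}\chi_{B(x_0,r)}$ is a fixed multiple of an atom of type (I) associated with $B(x_0,1)$. Its $L^{p(\cdot)}$ quasi-norm is comparable to $r^{n/p(x_0)-n/q}$, which is unbounded as $r\to0$. This contradicts \eqref{H}.

Suppose that $2M<n(1/p^--1)$. There are a number $p_1$ with $n/p_1>n+2M$ and a dyadic cube $Q_0$ on which $p\le p_1$. For small dyadic $r$, split $Q_0$ into $|Q_0|r^{-n}$ cubes $Q$ of side $r$. The function $T_r\chi_Q=L^M(r^{2M}\Psi_0(r\sqrt L)\chi_Q)$ is at most $Cr^{n/p_1}$ times an atom of type (II), associated with a ball of radius $(1+\sqrt n)r$. By \eqref{H} and the second inequality in \eqref{f2},
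\[
\|e^{-L}T_r\chi_Q\|_{L^2(Q')}\le Cr^{n/p_1},\qquad Q'\in\cD_0 .
\]
Summing over $Q$ and dividing by $r^{2M}$, we get
\[
\|\Psi_0(r\sqrt L)L^Me^{-L}\chi_{Q_0}\|_{L^2(Q')}\le Cr^{n/p_1-n-2M}.
\]
Letting $r\to0$ gives $L^Me^{-L}\chi_{Q_0}=0$, which is impossible because $L$ is injective.

Finally, suppose that $\varepsilon<n(1-1/p^+)$. We can fix $B_0$ in Lemma \ref{test} so that $\gamma<n$. Let $|G|\le\chi_{B_0}$. For $r\le\rho/4$, the function $T_rG$ is uniformly bounded and supported in $2B_0$. Hence, by H\"older's inequality and Lemma \ref{test},
\[
\|T_rG\|_2^2\le C\int_{2B_0}|T_rG|^{\up}\le C\np{T_rG}^{\up}\le Cr^{(n-\gamma)\up}.
\]
For $r>\rho/4$, Lemma \ref{ker} gives $\|T_rG\|_2^2\le Cr^{-n}$.

Now take $G_k=e^{ikx_1}\chi_{B_0}$, which tends weakly to $0$ in $L^2(B_0)$. For each $r$ the operator $T_r:L^2(B_0)\to L^2(\Rn)$ is Hilbert--Schmidt, so $\|T_rG_k\|_2\to0$. By the spectral theorem and dominated convergence,
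\[
|B_0|=\|G_k\|_2^2=c\int_0^\infty\|T_rG_k\|_2^2\frac{dr}r\longrightarrow0\qquad\text{as }k\to\infty,
\]
a contradiction. \qed

\subsection{Proof of Theorem \ref{sharp} (ii)}

Let $L=-\Delta$. We rule out the three equalities in turn. The values $p^\pm$ need not be attained, so the point $x_0$ below depends on the small parameter $r$. The constants do not.

\emph{The case $\varepsilon=n(1-1/p^+)$.} Choose $x_0$ with $p(x_0)\ge p^+-1/\log(1/r)$ and let $\rho=\sqrt r$. By log-H\"older continuity, in Lemma \ref{test} we have $\gamma\le n+C/\log(1/r)$. Therefore $W\ge c\log(1/r)$.

Fix $\xi_0>0$ with $\Psi_M(\xi_0)\ne0$ and take $G=e^{i\xi_0x_1/r}\chi_{B_0}$. The operator $T_r$ is the Fourier multiplier $\Psi_M(r|\xi|)$, and its convolution kernel is supported in $\{|x|\le r\}$. So $T_rG=\Psi_M(\xi_0)G$ on $\frac12B_0$. Lemma \ref{test} and \eqref{ball} give $W\le C$, which is false for small $r$.

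\emph{The case $2M=n(1/p^--1)$.} Fix $0\le b\in C_c^\infty(B(0,1))$ with $\int b=1$. Choose $x_0$ with $p(x_0)\le p^-+1/\log(1/r)$, and put
\[
b_r=r^{-n}b((\cdot-x_0)/r),\qquad a=L^Mb_r .
\]
Since $\np{\chi_{B(x_0,r)}}\sim r^{n/p^-}=r^{n+2M}$, a fixed multiple of $a$ is an atom associated with $B(x_0,r)$. Thus $\np{S_L^{\rm loc}(a)}\le C$ by \eqref{H}.

On the other hand, $t^2Le^{-t^2L}a=t^{-2M-n}k(\cdot/t)*b_r$, where $\widehat k(\xi)=|\xi|^{2M+2}e^{-|\xi|^2}$. As $k(0)>0$, there is $\eta\in(0,1/2)$ with $k\ge c$ on $B(0,2\eta)$. Hence $t^2Le^{-t^2L}a\ge ct^{-2M-n}$ on $B(x_0,\eta t)$ when $r\le\eta t$.

Let $d=|x-x_0|\in(r/\eta,1/4)$. For $2d<t<4d$ we have $B(x_0,\eta t)\subset B(x,t)$, and so
\[
S_L^{\rm loc}(a)(x)\ge cd^{-2M-n}=cd^{-n/p^-}.
\]
Since $p(x)\ge p^-$ and $d<1$, it follows that
\[
\int_{\Rn}S_L^{\rm loc}(a)(x)^{p(x)}dx\ge c\int_{r/\eta<|x-x_0|<1/4}|x-x_0|^{-n}dx .
\]
The right-hand side is unbounded as $r\to0$, a contradiction.

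\emph{The case $q=p^+$.} Let $N$ be a large integer and $r=4^{-N}$. Choose $x_0$ with $p(x_0)\ge q-1/N$, and put $B_k=B(x_0,2^{-k})$ for $N<k\le2N$. On these balls $q-C/N\le p\le q$, so $\np{\chi_{B_k}}\sim|B_k|^{1/q}$. With $b$ as before, let
\[
a=L^M\big(r^{2M-n/q}\,b((\cdot-x_0)/r)\big).
\]
A fixed multiple of $a$ is an atom associated with each of the $N$ balls $B_k$. Moreover $\np a\ge c$, because $|a|\ge cr^{-n/q}$ on a ball of radius $cr$ inside $B_{2N}$. Applying \eqref{H} to $Na=\sum_ka$, we find
\[
cN\le\Np{\Big(\sum_k2^{kn\up/q}\chi_{B_k}\Big)^{1/\up}}\le C\np F,\qquad F=\max_k2^{kn/q}\chi_{B_k}.
\]
But $\int F^{p(x)}dx\le\sum_k2^{kn}|B_k|\le CN$. For large $N$ we have $p\ge q_1=(1+q)/2>1$ on the support of $F$. So $\np F\le CN^{1/q_1}$, a contradiction. \qed

\section{Proof of Theorem \ref{locglob} and Corollary \ref{shift}}

We fix $q$, $M$ and $\varepsilon$ satisfying \eqref{range}.

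\subsection{Proof of Theorem \ref{locglob}}

Global atoms are local atoms, so Theorem \ref{main} gives $\HL(\Rn)\subset\hL(\Rn)$.

\emph{Sufficiency.} Let $f\in L^2(\Rn)$ with $\|f\|_{\hL}<\infty$, and write $f=f_1+f_2$ as in \eqref{split}, with $J=(0,1)$. Put $S^\infty=S_L^{(1,\infty)}$. Then
\[
S_L(f)\le S_L^{\rm loc}(f)+S_L(f_1)+S^\infty(f_2).
\]
The function $f_1$ is a sum of global atoms, so $\np{S_L(f_1)}\le C\|f\|_{\hL}$ by \eqref{f1} and Theorem \ref{main}(i). In view of \eqref{f2}, it is enough to prove that $\np{S^\infty(f_2)}\le C[f_2]_\infty$.

Suppose that $p_\infty>1$. Then $\|t^2Le^{-t^2L}f_2\|_\infty\le Ct^{-n/p_\infty}\|f_2\|_{p_\infty}$, which is square integrable over $(1,\infty)$ with respect to $dt/t$. By Lemmas \ref{inf}(i) and \ref{area},
\[
\np{S^\infty(f_2)}\le C\big(\|S^\infty(f_2)\|_{p_\infty}+\|S^\infty(f_2)\|_\infty\big)\le C\|f_2\|_{p_\infty}\le C[f_2]_\infty .
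\]

Suppose that $\inf\sigma(L)>0$. Factoring $t^2Le^{-t^2L}=e^{-t^2L/4}(t^2Le^{-t^2L/2})e^{-t^2L/4}$, we get $\|t^2Le^{-t^2L}\|_{1\to\infty}\le Ct^{-n}e^{-ct^2}$. Take the geometric mean of this bound and \eqref{Kt}. For $t\ge1$ and $|x-y|<t$, the kernel of $t^2Le^{-t^2L}$ at $(y,z)$ is then at most $C_Ne^{-ct^2}\Gamma_N(x-z)$, for every $N$. Hence $S^\infty(f_2)\le C_N\Gamma_N*|f_2|$, and parts (ii) and (iii) of Lemma \ref{inf} give the required estimate.

\emph{Necessity.} Assume that $p_\infty\le1$ and $0\in\sigma(L)$, and suppose that $\|f\|_{\HL}\le C\|f\|_{\hL}$ for all $f\in L^2(\Rn)$. Let $T>1$. No constant below depends on $T$.

The self-adjoint operator $e^{-(T^2+1)L}$ has norm $1$ on $L^2(\Rn)$. By duality and interpolation, its norm on $L^1(\Rn)$ is at least $1$. Splitting a nearly extremal function over the cubes of $\cD_0$, we find $g\in L^2(\Rn)$, supported in a unit cube with center $x_0$, such that
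\[
\|g\|_1=1,\qquad \|e^{-(T^2+1)L}g\|_1\ge1/2 .
\]
Let $f=e^{-L}g$. Since $|f(x)|\le Ce^{-c|x-x_0|^2}$, a fixed multiple of $f$ is a molecule of type (I) associated with $B(x_0,1)$. So $\np{S_L(f)}\le C$. Apply Lemma \ref{inf}(i) to $\min\{1,S_L(f)\}$. As $p_\infty\le1$, we get
\begin{equation}\label{upper}
\int_{\Rn}\min\{1,S_L(f)\}\,dx\le\int_{\Rn}\min\{1,S_L(f)\}^{p_\infty}dx\le C .
\end{equation}

We now bound the first integral from below. For $t\ge1$ the Gaussian estimates give
\begin{equation}\label{gauss}
|e^{-t^2L}f(y)|+|t^2Le^{-t^2L}f(y)|\le Ct^{-n}e^{-c|y-x_0|^2/t^2}.
\end{equation}
Let $1\le t\le T$. The semigroup is uniformly bounded on $L^1(\Rn)$ and $\|e^{-T^2L}f\|_1\ge1/2$, so $\|e^{-t^2L}f\|_1\ge c$. We apply H\"older's inequality $\int|h|\le(\int|h|^2)^{1/3}(\int|h|^{1/2})^{2/3}$ to $h=e^{-t^2L}f$. With \eqref{gauss}, it gives $\|e^{-t^2L}f\|_2\ge ct^{-n/2}$. By \eqref{gauss} again, $\|e^{-(At)^2L}f\|_2\le C(At)^{-n/2}$ for $A\ge1$. So, for a fixed large $A$,
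\[
ct^{-n/2}\le\|e^{-t^2L}f-e^{-(At)^2L}f\|_2\le2\int_t^{At}\|v^2Le^{-v^2L}f\|_2\frac{dv}v .
\]

Put $u_t=S_L^{(t,At)}(f)$. The last inequality, with the Cauchy--Schwarz inequality and Fubini's theorem, gives $\|u_t\|_2^2\ge ct^{-n}$. From \eqref{gauss} we get $u_t(x)\le Ct^{-n}e^{-c|x-x_0|^2/t^2}$. Consequently there is a fixed $R>1$ such that
\[
\int_{Z_t}u_t^2\,dx\ge ct^{-n},\qquad Z_t=\{x:\ t/R<|x-x_0|<Rt\}.
\]
Since $u_t\le Ct^{-n}\le C$, we have $\min\{1,S_L(f)\}\ge cu_t\ge ct^nu_t^2$. Hence the integral of $\min\{1,S_L(f)\}$ over $Z_t$ is at least $c$. The annuli $Z_t$ with $t=R^{2k}\le T$, $k\ge0$, are disjoint. So the left-hand side of \eqref{upper} is at least $c\log T$, which is impossible for large $T$. \qed

\subsection{Proof of Corollary \ref{shift}}

The operator $L+\omega I$ satisfies (A1) and (A2), and its spectrum lies in $[\omega,\infty)$. By Theorem \ref{locglob}, $H^{p(\cdot)}_{L+\omega I}(\Rn)=h^{p(\cdot)}_{L+\omega I}(\Rn)$. It therefore suffices to prove that $h^{p(\cdot)}_{L_1}(\Rn)\subset h^{p(\cdot)}_{L_2}(\Rn)$ whenever $\{L_1,L_2\}=\{L,L+\omega I\}$.

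Decompose $f$ into local atoms for $L_1$ by Theorem \ref{main}(ii). Atoms of type (I) do not depend on the operator, so they satisfy \eqref{typeI} for $L_2$. Let $a=L_1^Mb=(L_2\pm\omega I)^Mb$ be an atom of type (II), associated with a ball of radius $r<1$, and let $\tilde b=r^{-2M}b$. For $t<1$,
\[
t^2L_2e^{-t^2L_2}a=(r/t)^{2M}K_t\tilde b,\qquad K_t=t^2L_2(t^2L_2\pm\omega t^2I)^Me^{-t^2L_2},
\]
and the kernel of $K_t$ satisfies \eqref{Kt}. Set $K_t=0$ for $t\ge1$. Expanding $(L_2\pm\omega I)^M$ and using \eqref{SI} for $L_2$, we obtain
\[
S_{L_2}^{\rm loc}(a)+S_I(e^{-L_2}a)\le S_{L_2}^{(0,r)}(a)+V_r\tilde b+CE_r\tilde b .
\]
Lemma \ref{ex} and Proposition \ref{syn} now give $\|f\|_{h^{p(\cdot)}_{L_2}}\le C\|f\|_{h^{p(\cdot)}_{L_1}}$. \qed

\end{document}
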